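# Arbitrary Switching of Optical Pulses by Soliton Collisions in Non-integrable Fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the coupled nonlinear Schrödinger equations with any cross coupling coefficient $\sigma>-1$ other than the integrable values $0$ and $1$, we prove that a collision with a finite train of solitons can convert any nonzero pulse into any other pulse, with arbitrarily small $L^2$ error. To the same accuracy, the solitons of the train emerge unchanged apart from their overall phases. One train serves any finite list of conversions, and only the relative phases between the components of its solitons have to be reset. In the two integrable cases the statement is shown to be false.

---

Collisions between optical solitons disturb a transmission line, but they also offer a way of controlling light with light. For a fiber carrying two modes the standard model is
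$$
\begin{aligned}
iq_{1x}+q_{1tt}+2(|q_1|^2+\sigma|q_2|^2)q_1&=0,\\
iq_{2x}+q_{2tt}+2(\sigma|q_1|^2+|q_2|^2)q_2&=0,
\end{aligned}\tag{1}
$$
where $x$ is the distance, $t$ the retarded time and $\sigma$ the cross coupling coefficient. In birefringent fibers $\sigma$ ranges from $2/3$ to $2$ [1]. The system is integrable only in the Manakov case $\sigma=1$ [2] and the decoupled case $\sigma=0$ [3].

Radhakrishnan, Lakshmanan and Hietarinta [4] constructed the general two-soliton solution for $\sigma=1$. They found that the relative phase of one soliton can steer the energy of the other between the modes, and they asked what becomes of this effect when $\sigma\ne1$. Later work on the Manakov case has produced complete switching [5], logic gates [6], the factorization of $N$-soliton collisions [7] and their asymptotic stability [8]. In all of these results the polarization is switched, while the amplitude and velocity of each soliton stay fixed. Non-integrable collisions have been studied by perturbation theory, reduced models and simulation [9]. The rigorous results known to us construct solutions that separate into solitons [10], or show, for a scalar equation, that two fast solitons hardly affect each other [11].

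In this paper we show that switching by phase persists in every non-integrable case with $\sigma>-1$, and that it is far stronger there. The phases of a soliton train can prescribe the whole outgoing pulse, including its energy, velocity and shape.

The physical ingredients are classical: optically induced birefringence, phase matching and parametric gain [12]. Reshaping by four-wave mixing with pulsed pumps was proposed in [13]. Controllability theorems for Schrödinger equations, such as [14], use external potentials. Here the control lies entirely in the initial data of (1), in the spirit of Janzing's physical universality [15].

We write $q=(q_1,q_2)^T$, denote the nonlinear terms of (1) by $F(q)$, and use $\|\cdot\|$ for the $L^2$ norm in $t$. We assume $\sigma>-1$ and put $\gamma=1+\sigma$, $\delta=1-\sigma$. If $w$ solves
$$
iw_x+w_{tt}+\gamma|w|^2w=0,\tag{2}
$$
then $w\,(1,e^{i\theta})^T/\sqrt2$ solves (1). Hence (1) has the exact solitons
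$$
Q_j=\frac{A_j}{\sqrt\gamma}\,\mathrm{sech}[A_j(t-t_j-v_jx)]\;e^{i[v_jt/2+(A_j^2-v_j^2/4)x+\varphi_j]}\begin{pmatrix}1\\ e^{i\theta_j}\end{pmatrix}.\tag{3}
$$

Fix a fiber length $X>0$. A finite family of solitons (3) is called an *$\varepsilon$-train* if the following hold at both $x=0$ and $x=X$.

(a) Each center $T_j=t_j+v_jx$ satisfies $|T_j|\ge1/\varepsilon$, and it has opposite signs at the two ends.

(b) $|T_j-T_k|\ge(A_j^{-1}+A_k^{-1})/\varepsilon$ for $j\ne k$.

(c) $\big(1+\sum_j|Q_j|\big)\sum_j(1+A_j)|Q_j|/|v_j|\le\varepsilon$ for all $t$.

Thus the solitons cross the signal completely, are well separated, and are fast. None of these conditions involves the phases.

**Theorem.** *(i) Let $\sigma>-1$, $\sigma\ne0,1$, and $\varepsilon>0$. Let finitely many pairs $(f,g)$ of functions in $L^2(\mathbb R;\mathbb C^2)$ be given, with $f\ne0$. There is an $\varepsilon$-train, in which only the phases $\theta_j$ depend on the pair, such that the solution of (1) with $q(0)=f+\sum_jQ_j(0)$ satisfies*
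$$
\Big\|q(X)-g-\sum_je^{i\chi_j}Q_j(X)\Big\|<\varepsilon\tag{4}
$$
*for some real numbers $\chi_j$.*

*(ii) Let $\sigma=0$ or $1$, let $f$ be a Schwartz function, and let $g\in L^2$. If the spectral problem (15) below has an eigenvalue for $f$ that it does not have for $g$, then no $\varepsilon$-train achieves (4) once $\varepsilon$ is small enough.*

The proof of (i) uses five trains. A very fast train acts as an adjustable birefringence. This birefringence phase matches four slower trains, the pumps, which in turn give the signal a parametric gain of arbitrary profile.

In the variables $s=(q_1+q_2)/\sqrt2$ and $a=(q_1-q_2)/\sqrt2$, system (1) is the case $\beta=1$ of
$$
\begin{aligned}
is_x+s_{tt}+(\gamma|s|^2+2|a|^2)s+\delta\,\beta^*(x)\,a^2s^*&=0,\\
ia_x+a_{tt}+(\gamma|a|^2+2|s|^2)a+\delta\,\beta(x)\,s^2a^*&=0.
\end{aligned}\tag{5}
$$
We denote its nonlinear terms by $F_\beta$. The collisions with the signal will take place in
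$$J=[x_1,x_2]=[2X/5,\,3X/5].$$

For a compact interval $I$ let $Z=C(I;L^2)\cap L^4(I;L^\infty)$. The Strichartz estimate [16] states that
$$\|u\|_Z\le C\|u(x_0)\|+C\|iu_x+u_{tt}\|_{L^1L^2},\qquad x_0\in I.$$
For systems (1), (5), (7) and (14), the $L^2$ norm is conserved or grows at most exponentially. By the standard contraction argument [16], they have unique global solutions in $Z$, which depend continuously on $L^2$ data.

All our limits rest on one continuity lemma. Related homogenization results are in [17], and the high frequency bound in the proof is the local smoothing estimate of [18].

**Lemma 1.** *Let $\mathcal P_n(u)$ and $\mathcal P(u)$ be $\mathbb C^2$-valued polynomials in $u,u^*$ of degree at most three, without constant term. Suppose the coefficients of $\mathcal P_n$ converge to those of $\mathcal P$ weakly\* in $L^\infty(I\times\mathbb R)$. Let $u_n,u\in Z$ solve*
$$iu_{nx}+u_{ntt}+\mathcal P_n(u_n)=e_n,\qquad iu_x+u_{tt}+\mathcal P(u)=0,$$
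*where $e_n\to0$ in $L^1L^2$, and $u_n(x_0)\to u(x_0)$ in $L^2$ at the left endpoint $x_0$ of $I$. Then $u_n\to u$ in $C(I;L^2)$.*

*Proof.* The coefficients are uniformly bounded. On an interval of length $\tau$, Hölder's inequality therefore gives
$$
\|\mathcal P_n(u)-\mathcal P_n(w)\|_{L^1L^2}\le C\big(\tau+\tau^{1/2}\|u\|_Z^2+\tau^{1/2}\|w\|_Z^2\big)\|u-w\|_{L^\infty L^2}.\tag{6}
$$
If $\tau$ is small in terms of $\sup_I\|u\|$, then (6), the Strichartz estimate and a continuity argument bound $u_n$ and $u$ in $Z$ on $[x_0,x_0+\tau]$. After decreasing $\tau$, Duhamel's formula gives on this interval
$$
\|u_n-u\|_{L^\infty L^2}\le o(1)+2\sup_x\|\Psi_n(x)\|,\qquad \Psi_n(x)=\int_{x_0}^xe^{-iy\partial_t^2}E_n(y)\,dy,
$$
where $E_n=\mathcal P_n(u)-\mathcal P(u)$. The argument can be repeated finitely many times, so it suffices to show that $\sup_x\|\Psi_n(x)\|\to0$.

Each term of $E_n$ is a bounded, weakly\* null coefficient times a fixed function in $L^1L^2$. By density we may take this function bounded and supported in $|t|\le R$. Then
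$$
\widehat\Psi_n(x,\xi)=\int_{x_0}^x\!\int_{-R}^Re^{iy\xi^2-it\xi}E_n\,dt\,dy
$$
is bounded and tends to zero pointwise. So its $L^2$ norm on $|\xi|\le\Xi$ tends to zero. For $|\xi|>\Xi$ we use Cauchy–Schwarz in $t$, the change of variable $\xi\mapsto\xi^2$, and Plancherel in $y$:
$$
\int_{|\xi|>\Xi}|\widehat\Psi_n|^2d\xi\le\frac{CR}{\Xi}\|E_n\|^2_{L^2(I\times\mathbb R)}.
$$
Hence $\|\Psi_n(x)\|\to0$ for each $x$. The convergence is uniform because the $\Psi_n$ are uniformly Lipschitz in $x$. ∎

We will apply the lemma to $u=q-W$, where $W$ is a bounded approximate solution and $\mathcal P_n(u)=F(W+u)-F(W)$. It does not matter that $\|W\|$ tends to infinity.

The equation that we aim to impose on the signal $u=(s,a)^T$ is
$$
iu_x+u_{tt}+F_0(u)+G(x,t)u^*=0,\qquad G=\mathrm{diag}(G_s,G_a),\quad x\in J,\tag{7}
$$
where $F_0$ is $F_\beta$ with $\beta=0$.

**Lemma 2.** *If neither component of $u(x_1)$ vanishes identically, the values $u(x_2)$ obtained from (7) with bounded $G$ are dense in $L^2$.*

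*Proof.* We first construct short kicks. Let $w\in L^2$, let $\Gamma(t)$ be a bounded complex diagonal matrix, and put $w(y)=e^{y\Gamma}w$ for $0\le y\le1$. Define $G_0=-i\Gamma\,w(y)/w(y)^*$ componentwise, with value zero where the component vanishes. Then $w_y=iG_0w^*$.

Apply $G=nG_0(y,t)$, with $y=n(x-x_0)$, on an interval of length $1/n$, to data $w_n\to w$. The $L^2$ norm grows at most by the factor $e^{\|\Gamma\|_\infty}$, so $Gu^*$ is bounded in $L^1L^2$. The Strichartz estimate then bounds $u$ in $Z$, and $F_0(u)=O(n^{-1/2})$ in $L^1L^2$. Therefore
$$
u(y)=e^{iy\partial_t^2/n}w_n+i\int_0^ye^{i(y-y')\partial_t^2/n}G_0u^*\,dy'+o(1).
$$
The propagators tend strongly to the identity, so $w(y)$ satisfies the same relation. By Gronwall's inequality the final value tends to $e^\Gamma w$.

Now use one kick at each end of $J$, with $G=0$ in between. The closure of the attainable set then contains $e^{\Gamma_2}\Phi(e^{\Gamma_1}u(x_1))$ for all bounded $\Gamma_1,\Gamma_2$, where $\Phi$ is the flow across $J$ with $G=0$.

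Let $h$ be the restriction of $u(x_1)$ to an interval $[-R,R]$ on which both of its components are nonzero in $L^2$. Take $e^{\Gamma_1}=\eta$ on this interval and $\eta^3$ outside it. As $\eta\to0$,
$$
w^\eta:=\Phi(e^{\Gamma_1}u(x_1))=\eta\,e^{i|J|\partial_t^2}h+O(\eta^3)\quad\text{in }L^2 .
$$

The rest is done one component at a time. Since $h$ has compact support, $e^{i|J|\partial_t^2}h$ is analytic, and hence nonzero almost everywhere. Its norm on the zero set $O_\eta$ of $w^\eta$ is $O(\eta^2)$. So the measure of $O_\eta$ in any bounded interval tends to zero, and any target $g$ has small norm on $O_\eta$ when $\eta$ is small.

Fix such an $\eta$. Take $\Gamma_2=\log(g/w^\eta)$ where $1/n\le|g/w^\eta|\le n$, and $\Gamma_2=-n$ elsewhere. As $n\to\infty$, $e^{\Gamma_2}w^\eta$ converges in $L^2$ to the function that equals $g$ off $O_\eta$ and zero on it. ∎

Next we need long soliton trains that solve (2) with a small total error. For a fixed amplitude $A$ put
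$$S(y)=\sqrt{2/\gamma}\,A\,\mathrm{sech}\,Ay,\qquad D_d(y)=\sum_{j\in\mathbb Z}S(y-jd).$$
It is classical that this periodic sum is an exact dnoidal wave [19]:
$$
D_d''+\gamma D_d^3=\omega(d)D_d,\qquad \omega(d)=A^2\Big[1+12\sum_{j\ge1}\frac{\cosh jAd}{\sinh^2jAd}\Big].\tag{8}
$$
To check this, scale to $A=1$, $\gamma=2$. Then $D_d$ is elliptic, changes sign under $y\to y+i\pi$, and satisfies $D_d(i\pi/2+z)=-i(1/z-\omega z/6+O(z^3))$. The difference of the two sides of (8) therefore has no poles. It is a constant, and the sign change makes it zero.

Cutting off the periodic sum abruptly leaves an error that does not tend to zero, so we let the spacing grow slowly at both ends. Given a spacing $\ell$ and a large velocity $v$, put $K=\lfloor|v|^{1/5}\rfloor$. The *core* of the train consists of the points of $\ell\mathbb Z$ in the interval $-vJ$. On each side we add $K^3$ further points, the $r$th new gap being $\ell+r/K^2$.

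Call all these points $\tau_j$, in increasing order. There are $O(|v|)$ of them, and they lie within $O(|v|^{4/5})$ of the core. Let $d_j$ be the gap to the right of $\tau_j$ (to its left, for the last point), and set
$$
p(x,y)=\sum_jS(y-\tau_j)\,e^{i\omega(d_j)x},\qquad P(y)=p(0,y).\tag{9}
$$
The functions $p,p_x,p_y,p_{yy}$ are $O(1)$ in $L^\infty$ and $O(|v|^{1/2})$ in $L^2$.

**Lemma 3.** *For fixed $A$ and $\ell$, as $|v|\to\infty$,*
$$\sup_{0\le x\le X}\Big(\|ip_x+p_{yy}+\gamma|p|^2p\|+\big\||p|^2-P^2\big\|\Big)\to0.$$

*Proof.* Let $I_j$ be the set of points whose nearest center is $\tau_j$. On $I_j$ we compare $p$ with an exact solution $w_j$ of (2) whose modulus does not depend on $x$. Both expressions in the lemma are then controlled by $p-w_j$ and its derivatives $\partial_x$ and $\partial_y^2$. The bounds below hold for all three of these functions.

Suppose $j$ is at least $K$ steps from both ends, and take $w_j=e^{i\omega(d_j)x}D_{d_j}(y-\tau_j)$. Compare the term $j+k$ of $p$ with the $k$th term of $w_j$. Their centers differ by at most $k^2/K^2$. Their frequencies differ by at most $C|k|/K^2$, because $\omega$ is Lipschitz on $[\ell,\infty)$. For $y\in I_j$, both centers are at distance at least $|y-\tau_j|+(|k|-1)\ell-1$ from $y$.

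Let $r_j$ be the number of steps from $j$ to the nearest point outside the core. The two terms coincide for $|k|<r_j-1$, and the terms of $w_j$ that have no partner have $|k|\ge\max(K,r_j)$. Summing over $k$, we obtain on $I_j$ the bound
$$CK^{-2}e^{-A\ell r_j/2}e^{-A|y-\tau_j|}.$$
The squared $L^2$ norms of these bounds add up to at most $CK^{-4}(K^3+1)$.

For the $K$ outermost points on each side, the adjacent gaps are at least $K-1$. Here take $w_j=e^{iA^2x}S(y-\tau_j)$. Since $|\omega(d)-A^2|\le Ce^{-Ad}$, the bound on $I_j$ is $Ce^{-AK/4}e^{-A|y-\tau_j|/2}$. These contributions also tend to zero. ∎

Two further properties follow directly from (9).

* Locally uniformly in $t$, $p(x,t-vx)\to0$ for $x\notin J$, and $p(x,t-vx)-e^{i\omega(\ell)x}D_\ell(t-vx)\to0$ for $x$ in the interior of $J$.
* Suppose the train is multiplied by a phase factor whose $t$-derivative is $O(1/|v|)$. Freezing this factor at the center of each soliton changes the train by $O(|v|^{-1/2})$ in $L^2$. We call this *freezing the phase*.

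We can now realize the gain $G$ with pumps. System (1) is invariant under $q_2\to e^{i\theta_0}q_2$, which shifts all the $\theta_j$ equally. For each pair, the solution of (1) with data $f$ is nonzero at $x_1$. Its $s$ or $a$ component there vanishes identically for at most two values of $\theta_0$ modulo $2\pi$. We may therefore assume that neither component vanishes identically, for any of the pairs.

Call a measurable function $\beta$ *admissible* if $|\beta|\le1$ and $\beta=1$ outside $J$.

**Proposition 1.** *Let $\sigma\ne1$. There are $A,\ell_+,\ell_-$ with $A\ell_\pm\ge2/\varepsilon$ such that the following holds for all large $V$. Form four trains of amplitude $A$ and velocities $v_c=2cV$, $c=\pm1,\pm3$, with spacing $\ell_+$ for $c>0$ and $\ell_-$ for $c<0$. Take $\theta_j=0$ for $|c|=1$ and $\theta_j=\pi$ for $|c|=3$. With suitable $\varphi_j$ independent of the pair, there is for each pair an admissible $\beta$ such that the solution of (5) with data $f+\sum Q_j(0)$ satisfies (4) with $\varepsilon/2$ in place of $\varepsilon$.*

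*Proof.* Evolve $f$ forward to $x_1$ and $g$ backward to $x_2$ under (1). By Lemma 2 there is a bounded $G$ for which the evolution by (1) outside $J$ and by (7) on $J$ takes $f$ to within $\varepsilon/4$ of $g$.

Periodize $G$ in $t$ with a long period, take Fejér means, and mollify in $x$. By Lemma 1 we may then assume
$$
G_l(x,t)=\sum_{|n|\le n_0}G_{l,n}(x)e^{in\kappa t},\qquad l=s,a,
$$
with smooth $G_{l,n}$, and with the same $\kappa>0$ and $n_0\ge1$ for all pairs.

*The pumps.* Put $\nu_-=\nu$ and $\nu_+=\nu+\kappa$, where $\nu$ is large and $\nu/\kappa$ is irrational. Let $\ell_\pm=2\pi/\nu_\pm$. The Fourier coefficients of $D_\pm:=D_{\ell_\pm}$ are
$$
\widehat D^\pm_n=\frac{\nu_\pm}{\sqrt{2\gamma}}\,\mathrm{sech}\frac{\pi n\nu_\pm}{2A}.
$$
For $A\ge n_0\nu_+$ and $|n|\le n_0$ they exceed a fixed multiple of $\nu$. We fix $\nu$ so large that, for all such $A$ and all pairs,
$$
\sum_{|n|\le n_0}\frac{\sup_J|G_{l,n}|}{2|\delta|\widehat D_n^+\widehat D_n^-}\le\frac12,\qquad l=s,a.\tag{10}
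$$

Let $m_\pm$ be the mean of $D_\pm^2$, and put $m=(2\gamma+2)(m_++m_-)$. This is continuous in $A$ and tends to infinity with $A$. We fix $A\ge n_0\nu_+$ with $A\ell_\pm\ge2/\varepsilon$ and $m|J|\in2\pi\mathbb Z$. From now on only $V$ varies.

Let $p_c,P_c$ be the functions (9) for the four trains, and define
$$
W_c=e^{i(cVt-c^2V^2x+\psi_c)}p_c(x,t-v_cx),\qquad W=(W_1+W_{-1},\;W_3+W_{-3})^T
$$
in the variables $(s,a)$. The phases $\psi_c$ account for cross-phase modulation:
$$
\psi_c=\sum_{c'\ne c}\frac{\lambda_{cc'}}{v_c-v_{c'}}\int_{-v_{c'}x_1}^{t-v_{c'}x}P_{c'}(y)^2dy,
$$
where $\lambda_{cc'}=2\gamma$ if $c'=-c$ and $\lambda_{cc'}=2$ otherwise. They satisfy
$$
(\partial_x+v_c\partial_t)\psi_c=\sum_{c'\ne c}\lambda_{cc'}P_{c'}^2(t-v_{c'}x),\qquad \partial_t\psi_c,\ \partial_t^2\psi_c=O(1/V).\tag{11}
$$

For $x\in J$ and bounded $t$, each $\psi_c$ converges to an affine function of $x$ alone. For $c=1,3$ put
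$$\Theta_c(x)=\lim(\psi_c+\psi_{-c})+[\omega(\ell_+)+\omega(\ell_-)]x.$$
On $J$ we choose
$$
\begin{aligned}
\beta&=b_1e^{2iV^2x}+b_3^*e^{-18iV^2x},\\
b_c&=e^{2im(x-x_1)-i\Theta_c(x)}\sum_{|n|\le n_0}\frac{G_{l,n}(x)\,e^{in(\nu_++\nu_-)v_cx}}{2\delta\,\widehat D_n^+\widehat D_n^-},
\end{aligned}\tag{12}
$$
where $l=a$ for $c=1$ and $l=s$ for $c=3$. By (10), $\beta$ is admissible.

*The pumps nearly solve (5).* We work separately on $[0,x_1]$, $J$ and $[x_2,X]$. Each term $\mathcal R$ of $F_\beta(W)$ contains a product $W_cW_{c'}W_{c''}^*$ and a factor $e^{2i\rho V^2x}$ coming from (12), with $\rho=0$ if there is no such factor. The operator $i\partial_x+\partial_t^2$ multiplies the carrier wave of $\mathcal R$ by $-2V^2\Delta$, where
$$\Delta=(c-c'')(c'-c'')+\rho .$$

For the terms of (5) that contain $\beta$, the possibilities are as follows.

| term | $(c-c'')(c'-c'')$ | $\rho$ |
|---|---|---|
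| $\beta s^2a^*$ | $4,\ 8,\ 16$ | $0,\ 1,\ -9$ |
| $\beta^*a^2s^*$ | $4,\ -8,\ 16$ | $0,\ -1,\ 9$ |

Thus $\Delta\ne0$ for all of them. In the remaining terms $\rho=0$, and $\Delta=0$ only if $c''=c$ or $c''=c'$. These resonant terms add up, for the pump $c$, to
$$\Big(\gamma|W_c|^2+\sum_{c'\ne c}\lambda_{cc'}|W_{c'}|^2\Big)W_c.$$
By Lemma 3 and (11), they cancel $(i\partial_x+\partial_t^2)W_c$ up to $o(1)$ in $L^2$.

The other terms are removed by the corrector $z=\sum_{\Delta\ne0}\mathcal R/(2V^2\Delta)$. The amplitude multiplying each carrier, and its first two $t$-derivatives, are $O(1)$ in $L^\infty$ and $O(V^{1/2})$ in $L^2$. Its $x$-derivative is $O(V^{3/2})$ in $L^2$. Hence $z\to0$ in $L^2\cap L^\infty$, and $(i\partial_x+\partial_t^2)z$ cancels the nonresonant terms up to $O(V^{-1/2})$ in $L^2$. Thus $W+z$ is uniformly bounded and solves (5) with an error that tends to zero in $L^1L^2$.

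*The equation seen by the signal.* We need the weak\* limit of the coefficients of $F_\beta(W+z+u)-F_\beta(W+z)$, in which $z$ can be dropped. Outside $J$ we have $\beta=1$ and $W\to0$ pointwise, so the limit is the nonlinearity of (1).

On $J$, each coefficient is a sum of bounded amplitudes times carriers $e^{i(kVt+k'V^2x)}$ with integers $k,k'$. The amplitudes have $t$-derivative $O(1)$ and $x$-derivative $O(V)$. Integration by parts shows that only the terms with $k=k'=0$ survive. These are:

* the cubic terms $F_0(u)$;
* the terms containing $|W_c|^2$, which converge to $mu$;
* the term $2\delta b_1e^{2iV^2x}W_1W_{-1}a^*$ in the equation for $a$;
* the term $2\delta b_3e^{18iV^2x}W_3W_{-3}s^*$ in the equation for $s$.

To evaluate the last two, put $Y=v_cx$ and expand in an absolutely convergent series:
$$
e^{in(\nu_++\nu_-)Y}D_+(t-Y)D_-(t+Y)=\sum_{j,k}\widehat D^+_j\widehat D^-_k\,e^{i(j\nu_++k\nu_-)t}\,e^{i[(n-j)\nu_++(n+k)\nu_-]Y}.\tag{13}
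$$
Since $\nu_+/\nu_-$ is irrational, only the term $j=n$, $k=-n$ has a nonzero weak\* limit, namely $\widehat D_n^+\widehat D_n^-e^{in\kappa t}$. By (12), the limiting equation on $J$ is
$$iu_x+u_{tt}+F_0(u)+mu+e^{2im(x-x_1)}Gu^*=0.$$
The substitution $u\to e^{im(x-x_1)}u$ turns it into (7), and this factor equals $1$ at both ends of $J$.

Finally take $\varphi_j=\psi_c(0,\tau_j)$. By freezing the phase, $W(0)=\sum Q_j(0)+o(1)$ and $W(X)=\sum e^{i\chi_j}Q_j(X)+o(1)$ in $L^2$. Applying Lemma 1 on the three intervals in turn completes the proof. ∎

It remains to produce $\beta$ inside the autonomous system (1). This is the task of the fifth train, and it is the only place where the adjustable phases enter.

**Proposition 2.** *Let $\sigma\ne0$. Let finitely many functions $u_0\in L^2$ be given, each with an admissible $\beta$, and let $u$ be the corresponding solution of (5) with data $u_0$. There is $A'\ge2/\varepsilon$ such that the following holds for all large $v$. Form the train of amplitude $A'$, spacing $1$ and velocity $v$, with $\varphi_j=0$. For each $(u_0,\beta)$ there are phases $\theta_j$ and $\chi_j$ such that the solution of (1) with data $u_0+\sum Q_j(0)$ satisfies*
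$$\Big\|q(X)-u(X)-\sum e^{i\chi_j}Q_j(X)\Big\|<\varepsilon/2.$$

*Proof.* Let $\theta$ be a smooth real function supported in the interior of $J$, and put
$$
W=e^{i(vt/2-v^2x/4)}\,p(x,t-vx)\,\frac1{\sqrt2}\begin{pmatrix}1\\e^{i\theta(x-t/v)}\end{pmatrix}.
$$
The phase $\theta(x-t/v)$ moves with the train, and its first two $t$-derivatives are $O(1/v)$. By Lemma 3, $W$ solves (1) with an error that tends to zero in $L^1L^2$. By freezing the phase, $W$ is within $o(1)$ of the required sums of solitons at $x=0$ and $x=X$, with $\theta_j=\theta(-\tau_j/v)$.

In $F(W+u)-F(W)$, the coefficients that are linear in $W$ or $W^*$, or of the form $WW$, oscillate in $t$ and tend weakly\* to zero. Those of the form $WW^*$ converge to their means. Let $m'$ be the mean of $D_1^2$ at amplitude $A'$. By Lemma 1, $q-W$ converges to the solution of
$$
iu_x+u_{tt}+F(u)+m'\,\mathbf 1_J(x)\begin{pmatrix}2+\sigma&\sigma h^*\\ \sigma h&2+\sigma\end{pmatrix}u=0,\qquad h=e^{i\theta(x)}.\tag{14}
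$$

The functions $e^{i\theta}$ of this kind are weakly\* dense in the unit ball of $L^\infty(J)$. Indeed, every point of the unit disc is the midpoint of two points of the circle. Alternating rapidly between them approximates any step function, and the resulting phases can be smoothed.

We use this density twice, each time with Lemma 1. First, at the cost of an error $\varepsilon/6$, we replace $\beta$ by $e^{4i\alpha}$, where $\alpha$ is smooth, real and supported in the interior of $J$. We then fix $A'\ge2/\varepsilon$ such that
$$m'|\sigma|\ge\max|\alpha'|\ \text{ for each of these }\alpha,\qquad m'(2+\sigma)|J|\in2\pi\mathbb Z .$$

Take $h=\alpha'/(m'\sigma)$ in (14). The diagonal term produces a common phase factor that equals $1$ outside $J$. The off-diagonal term acts as $\alpha'$ on $s$ and as $-\alpha'$ on $a$. The substitution $s\to e^{i\alpha}s$, $a\to e^{-i\alpha}a$ removes it and turns (14) into (5) with $\beta=e^{4i\alpha}$. This substitution is the identity at $x=0$ and $x=X$.

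Second, at the cost of another $\varepsilon/6$, we replace this $h$ by some $e^{i\theta}$. Taking $v$ large makes the remaining error smaller than $\varepsilon/6$. ∎

*Proof of part (i) of the Theorem.* Fix a large $V$ in Proposition 1. Apply Proposition 2 with $u_0$ equal to $f$ plus the pumps. This gives (4), and only the phases $\theta_j$ of the fifth train depend on the pair.

We must still check (a)–(c). The core of a train of velocity $v$ occupies $-vJ$ at $x=0$ and $vJ$ at $x=X$, and the added points lie within $o(|v|)$ of it. The intervals $\pm J$ and $\pm3J$ are mutually disjoint and do not contain $0$. So (a) and (b) hold if first $V$ and then $v$ are large.

In (c), the pumps alone contribute at most $C/V$, and we choose $V$ so that this is below $\varepsilon/2$. All terms that involve the fifth train tend to zero as $v\to\infty$. Each of them either carries a factor $1/v$ or is a product of two trains whose distance is proportional to $v$. ∎

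As an illustration, take $\sigma=2/3$ or $\sigma=2$, and let the signal be the soliton $f=(\mathrm{sech}\,t,0)^T$. One and the same train, by a change of phases alone, can do each of the following to any desired accuracy:

* leave the soliton in the first mode;
* transfer it completely to the second mode, $g=(0,\mathrm{sech}\,t)^T$;
* double its energy, $g=(2\,\mathrm{sech}\,2t,0)^T$;
* split it into two solitons with prescribed velocities;
* erase it.

There is no conflict with conservation of energy. The train has a large norm, so a change in it that is small in $L^2$ can carry energy of order one.

We now compare with the integrable cases. The argument used $\delta\ne0$ in (12) and $\sigma\ne0$ in (14), and part (ii) shows that both restrictions are necessary. For $\sigma=1$, Manakov's spectral problem is
$$
L(\zeta,q)\psi=0,\qquad L(\zeta,q)=\partial_t+i\zeta\Lambda-M(q),\qquad M(q)=\begin{pmatrix}0&q^T\\-q^*&0\end{pmatrix},\tag{15}
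$$
with $\Lambda=\mathrm{diag}(1,-1,-1)$. An eigenvalue is a $\zeta$ with $\mathrm{Im}\,\zeta>0$ for which there is a nonzero solution $\psi\in H^1$. The eigenvalues of a Schwartz solution do not depend on $x$ [2]. For $\sigma=0$ we replace $q$ throughout by $(q_1,0)^T$, which then solves the Manakov system.

*Proof of part (ii).* For $r\in L^2$ and $\mathrm{Im}\,\zeta>0$, the operator $L(\zeta,r):H^1\to L^2$ is a compact perturbation of the invertible operator $L(\zeta,0)$. It is invertible for large $\mathrm{Im}\,\zeta$. By the analytic Fredholm theorem, it is invertible except at a discrete set of eigenvalues.

Let $\zeta_0$ be an eigenvalue for $f$ but not for $g$. Choose a small closed disc about $\zeta_0$ such that $L(\zeta,g)$ is invertible on the disc and $L(\zeta,f)$ is invertible on its boundary.

Suppose an $\varepsilon$-train achieves (4). Let $T$ be $\sum Q_j(0)$ or $\sum e^{i\chi_j}Q_j(X)$, and let $U$ be the same sum with the $j$th term multiplied by $2/(iv_j)$. Condition (c) gives
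$$|U|(1+|T|)+|U_t-T|\le2\varepsilon.$$
Multiplication by $E=1+M(U)$ is an isomorphism of $H^1$ and of $L^2$, and
$$
E^{-1}L(\zeta,T+r)E=L(\zeta,r)+B(\zeta),
$$
$$
B=E^{-1}\big\{M(U_t-T)-M(T)M(U)+[\,i\zeta\Lambda-M(r),\,M(U)\,]\big\}.
$$
On the disc, $B$ is analytic and $\|B\|_{H^1\to L^2}\le C\varepsilon(1+\|r\|)$.

At $x=X$ we have $q=T+r$ with $\|r-g\|<\varepsilon$. So for small $\varepsilon$ there is no eigenvalue in the disc. Since $q$ is a Schwartz solution, there is none at $x=0$ either, and $L(\zeta,f)+B(\zeta)$ is invertible on the whole disc.

On the boundary its inverse is bounded independently of $\varepsilon$. By the maximum principle the same bound holds at $\zeta_0$. For small $\varepsilon$ this makes $L(\zeta_0,f)$ invertible, a contradiction. ∎

The soliton $(\mathrm{sech}\,t,0)^T$ has the single eigenvalue $i/2$. In the integrable cases, therefore, an $\varepsilon$-train cannot amplify it, erase it or change its velocity, even approximately. Polarization switching does survive at $\sigma=1$. There the matrix in (14) commutes with the Manakov flow, and a constant $h$ with $m'h|J|=\pi/2$ exchanges the two modes.

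In conclusion, for $\sigma>-1$, soliton trains can convert every nonzero pulse into every other pulse precisely when (1) is not integrable. The switching by phase found in [4] is thus not a peculiarity of the Manakov model, and integrability is what confines it to the polarization.

The result concerns a fiber of arbitrary but finite length and holds for any positive error. It gives no useful bound on the number or the speed of the control solitons, both of which are very large in our construction. It would be of interest to find how they must grow as $\varepsilon\to0$, and whether the outgoing state persists as $x\to\infty$.
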